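\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lemm}[teor]{Lemma}
\newtheorem{propos}[teor]{Proposition}
\newtheorem{corol}[teor]{Corollary}
\theoremstyle{definition}
\newtheorem{obs}[teor]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\hb}{\hat\beta}
\newcommand{\bo}{\beta^\circ}
\newcommand{\cV}{\mathcal V}
\newcommand{\cD}{\mathcal D}
\newcommand{\cA}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\dive}{div}

\begin{document}

\begin{center}
{\large\bf THE SHARP COMPATIBILITY CONDITION\\[0.1cm]
FOR THE ALLEN-CAHN EQUATION WITH SINGULAR POTENTIALS\\[0.1cm]
AND DYNAMIC BOUNDARY CONDITIONS}
\end{center}
\begin{center}
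Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip0.6cm

\noindent{\bf Abstract.} Calatroni and Colli constructed strong solutions to the Allen-Cahn equation with a dynamic boundary condition when the maximal monotone graph on the boundary dominates the one in the bulk. We replace domination by an explicit condition which is necessary and sufficient, for arbitrary graphs and in every dimension $d\ge2$. On the way we show that, with no condition at all and with or without surface diffusion, the problem has a unique solution whose boundary terms are square integrable, once the constraint of the bulk is added to the boundary graph. The proofs rest on a Rellich identity, a one-dimensional analysis of the boundary layer, and comparison arguments.

\section{Introduction}

The Allen-Cahn equation \cite{AC} governs the order parameter $u$ of a two-phase material filling a domain $\Omega\subset\R^d$. Its nonlinearity is the derivative of a double-well potential. This potential is often \emph{singular}, that is, finite only on a bounded interval, as in the logarithmic and double obstacle models. If the material interacts with the wall $\Gamma=\partial\Omega$, the trace of $u$ obeys an evolution law of its own, driven by a second potential. One arrives at the system
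\begin{align}
&\partial_tu-\Delta u+\beta(u)+\pi(u)\ni f\quad\text{in }Q:=\Omega\times(0,T),\label{bulk}\\
&v=u|_\Gamma,\quad\partial_nu+\partial_tv-\nu\Delta_\Gamma v+\beta_\Gamma(v)+\pi_\Gamma(v)\ni f_\Gamma\quad\text{on }\Sigma:=\Gamma\times(0,T),\label{bound}\\
&u(0)=u_0,\quad v(0)=v_0,\label{init}
\end{align}
where $\beta,\beta_\Gamma$ are maximal monotone graphs, $\pi,\pi_\Gamma$ are Lipschitz continuous and $\nu\ge0$.

For $\nu>0$, Calatroni and Colli \cite[Theorem~2.5]{CC} proved that there is a solution whose selections $\xi\in\beta(u)$ and $\xi_\Gamma\in\beta_\Gamma(v)$ are square integrable. They assumed that
\begin{equation}\label{dom}
D(\beta_\Gamma)\subseteq D(\beta),\qquad|\bo(r)|\le C\big(1+|\bo_\Gamma(r)|\big)\quad\text{for }r\in D(\beta_\Gamma),
\end{equation}
where $\bo,\bo_\Gamma$ are the minimal sections. This hypothesis has become standard for Allen-Cahn and Cahn-Hilliard systems: see \cite{CGS,CF15,CF20,CF25} and the survey \cite{Wu}. For $\nu=0$ the solution of \cite{CC} satisfies the boundary inclusion only in $H^{-1/2}(\Gamma)$. For related systems, the pointwise inclusion \cite{CF20} and a rate of convergence as $\nu\searrow0$ \cite{CFS,CF25} have been obtained when the two graphs have the same growth.

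Less is known if \eqref{dom} fails. Gilardi, Miranville and Schimperna \cite{GMS} treated the Cahn-Hilliard equation under a sign condition on the boundary nonlinearity. The work closest to ours is that of Miranville and Zelik \cite{MZ}, on the Cahn-Hilliard equation with a singular bulk potential, a regular boundary potential and $\nu>0$. They constructed solutions of a variational inequality and estimated all second derivatives in $L^2$ except the purely normal one, which they controlled in $L^1$. They showed by an example that the boundary condition can fail, and proved that it holds if the bulk potential blows up at the pure states. A similar obstruction for elliptic problems with two graphs was studied in \cite{AIMT}.

In this paper we determine exactly when the theorem of Calatroni and Colli is true. Let $K$ be the closure of $D(\beta)$ and let $I_K$ be its indicator function. Our results are the following.
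\begin{itemize}
\item[(a)] For all graphs and all $\nu\ge0$, the problem with $\beta_\Gamma+\partial I_K$ in place of $\beta_\Gamma$ is well posed. Its equations hold almost everywhere, and all terms on the boundary are in $L^2(\Sigma)$.
\item[(b)] We characterize the graphs for which the term $\partial I_K$ can always be dropped.
\item[(c)] For $\nu>0$ we characterize the graphs for which $\xi\in L^2(Q)$ for all data, and also those for which $\xi$ is bounded linearly by the data.
\end{itemize}
For example, let $|\beta|$ and $|\beta_\Gamma|$ behave like $(1-|r|)^{-p}$ and $(1-|r|)^{-q}$ near $\pm1$. Then \eqref{dom} means $q\ge p$, whereas for $d\ge3$ the exact condition is
\[
p<\tfrac12\qquad\text{or}\qquad q\ge\tfrac14(3p-1).
\]
For the logarithmic bulk potential, $u\in L^2(0,T;H^2(\Omega))$ whatever $\beta_\Gamma$ is. We do not obtain the analogue of (c) for $\nu=0$, where we give only a sufficient condition.

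\subsection{Outline of the paper}
Section~\ref{s:main} contains the statements, and Section~\ref{s:dep} the proof of continuous dependence. In Section~\ref{s:ex} we identify the subdifferential of the energy and deduce (a) and (b). As in \cite{CC} we use Yosida approximations, but our estimates never compare the two graphs. The tangential estimate there is in essence the one of \cite{MZ}. Sufficiency in (c) is proved in Section~\ref{s:suf} and necessity in Section~\ref{s:nec}. Section~\ref{s:nu0} concerns the case $\nu=0$.

\subsection{Notation}
The letters $c,C$ denote positive constants which may change from line to line and never depend on the data or on the approximation parameter $\eps$. In Sections~\ref{s:dep}, \ref{s:ex} and~\ref{s:nu0} they depend on $\nu$ only through an upper bound for it. We write $T_m(r)=\max\{-m,\min\{r,m\}\}$ and $\varrho(x)=\operatorname{dist}(x,\Gamma)$. We fix $h\in(0,1)$ such that $x=y-s\,n(y)$, with $y\in\Gamma$ and $s=\varrho(x)\in[0,3h]$, defines smooth coordinates near $\Gamma$.

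\section{Main results}\label{s:main}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded smooth domain and let $\nu\ge0$. Throughout, $\pi$ and $\pi_\Gamma$ are Lipschitz continuous, and $\beta=\partial\hb$, $\beta_\Gamma=\partial\hb_\Gamma$, where
\[
\hb,\hb_\Gamma:\R\to[0,+\infty]\ \text{ are convex and lower semicontinuous},\qquad\hb(0)=\hb_\Gamma(0)=0 .
\]
The interval $K=\overline{D(\beta)}$ has endpoints $-\infty\le a\le0\le b\le+\infty$. We assume $a<b$, since otherwise $u\equiv0$. We set $|\bo|=+\infty$ outside $D(\beta)$, likewise for $\bo_\Gamma$, and
\[
\gamma:=\beta_\Gamma+\partial I_K,\qquad\Psi(r):=1+r^2+\hb(r)+|\bo_\Gamma(r)|^2 .
\]
The graph $\gamma$ is monotone. On $[0,+\infty)$ the functions $\bo$ and $\Psi$ are nondecreasing and left continuous.

Let $H=L^2(\Omega)$, $V=H^1(\Omega)$, $H_\Gamma=L^2(\Gamma)$, $V_\Gamma=H^1(\Gamma)$ and $\cV=\{z\in V:z|_\Gamma\in V_\Gamma\}$. Put $\cV_\nu=\cV$ if $\nu>0$, and $\cV_0=V$. The energy is
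\[
\Phi(z)=\int_\Omega\Big(\frac12|\nabla z|^2+\hb(z)\Big)+\int_\Gamma\Big(\frac\nu2|\nabla_\Gamma z|^2+\hb_\Gamma(z)\Big),\qquad z\in\cV_\nu .
\]
As in \cite{CC}, by \emph{data} we mean $f\in L^2(Q)$, $f_\Gamma\in L^2(\Sigma)$ and $u_0\in\cV_\nu$ with $\Phi(u_0)<\infty$, together with $v_0=u_0|_\Gamma$. Their size is
\[
\cD:=1+\norm f_{L^2(Q)}^2+\norm{f_\Gamma}_{L^2(\Sigma)}^2+\norm{u_0}_V^2+\Phi(u_0).
\]
A \emph{solution} is a quadruplet $(u,v,\xi,\xi_\Gamma)$ such that
\begin{align*}
&u\in H^1(0,T;H)\cap L^\infty(0,T;V),\qquad v=u|_\Gamma\in H^1(0,T;H_\Gamma)\cap L^2(0,T;V_\Gamma),\\
&\xi\in L^1(Q),\quad\xi\in\beta(u)\ \text{a.e. in }Q,\qquad\xi_\Gamma\in L^2(\Sigma),\quad\xi_\Gamma\in\gamma(v)\ \text{a.e. on }\Sigma,
\end{align*}
which satisfies \eqref{init} and, for a.a.\ $t$ and all $z\in\cV\cap L^\infty(\Omega)$,
\begin{multline}\label{var}
\int_\Omega\big(\partial_tu+\xi+\pi(u)-f\big)z+\int_\Omega\nabla u\cdot\nabla z\\
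+\int_\Gamma\big(\partial_tv+\xi_\Gamma+\pi_\Gamma(v)-f_\Gamma\big)z+\nu\int_\Gamma\nabla_\Gamma v\cdot\nabla_\Gamma z=0 .
\end{multline}
Since $u\in K$ forces $v\in K$, a quadruplet with $\xi_\Gamma\in\beta_\Gamma(v)$ is a particular case. When $\Delta u\in L^1(\Omega)$, the normal derivative is understood through Green's formula.

\begin{teor}[Continuous dependence and uniqueness]\label{t:dep}
Two solutions, corresponding to two sets of data, satisfy
\begin{multline*}
\norm{u_1-u_2}_{C^0([0,T];H)\cap L^2(0,T;V)}+\norm{v_1-v_2}_{C^0([0,T];H_\Gamma)}+\nu^{1/2}\norm{\nabla_\Gamma(v_1-v_2)}_{L^2(\Sigma)}\\
\le C\big(\norm{u_{0,1}-u_{0,2}}_H+\norm{v_{0,1}-v_{0,2}}_{H_\Gamma}+\norm{f_1-f_2}_{L^2(Q)}+\norm{f_{\Gamma,1}-f_{\Gamma,2}}_{L^2(\Sigma)}\big).
\end{multline*}
If the data coincide, all four components coincide.
\end{teor}

\begin{teor}[Existence]\label{t:ex}
For all $\beta,\beta_\Gamma$, all $\nu\ge0$ and all data there is a solution. It satisfies $u\in L^2(0,T;H^2_{\rm loc}(\Omega))$ and
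\begin{multline*}
\norm u^2_{H^1(0,T;H)}+\norm v^2_{H^1(0,T;H_\Gamma)\cap L^2(0,T;V_\Gamma)}+\norm{\Phi(u)}_{L^\infty(0,T)}+\int_Q\varrho\,\xi^2\\
+\int_\Sigma\Big(|\partial_nu|^2+\nu^2|\Delta_\Gamma v|^2+\xi_\Gamma^2+\Psi(v)\Big)\le C\cD .
\end{multline*}
Equations \eqref{bulk} and \eqref{bound}, with $\gamma$ in place of $\beta_\Gamma$, hold almost everywhere.
\end{teor}

\begin{teor}[The boundary inclusion]\label{t:E}
Let $\nu\ge0$. One has $\xi_\Gamma\in\beta_\Gamma(v)$ a.e.\ on $\Sigma$ for all data if and only if
\begin{equation}\tag{E}\label{E}
D(\beta_\Gamma)\text{ has no point beyond a finite endpoint of $K$ at which $\hb$ is finite.}
\end{equation}
\end{teor}

We turn to the integrability of $\xi$. For $0\le k\le r$ with $\hb(r)<\infty$ define, with $0/0=0$,
\[
S(k,r):=\frac{\int_k^r\bo(\sigma)^2\,d\sigma}{\big(\hb(r)-\hb(k)\big)^{1/2}},\qquad J(k):=\int_0^k\frac{\bo(\sigma)^{3/2}}{(k-\sigma)^{1/2}}\,d\sigma .
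\]
Roughly speaking, $S(k,r)$ is the size of $\int\beta(U)^2$ along a solution of $U''=\beta(U)$ that descends from $r$ and comes to rest at $k$. The quantity $J(k)$ is the cost, in squared $L^2$ norm, of a force that takes $U$ further down to $0$. The function $J$ is nondecreasing and left continuous. The monotonicity of $\bo$ and the Cauchy-Schwarz inequality give
\begin{equation}\label{elem}
S(k,r)\le\bo(r)\hb(r)^{1/2},\qquad S(k,r)\le J(r),\qquad\big(\hb(r)-\hb(k)\big)^{3/2}\le r\,S(k,r).
\end{equation}
Here and below, objects defined for positive arguments are defined for negative ones by passing to the reflected graphs $-\beta(-\,\cdot)$ and $-\beta_\Gamma(-\,\cdot)$. Given a weight $\Theta\ge\Psi$, we consider the condition that, for some constant $C_*$,
\begin{equation}\tag{C$_\Theta$}\label{C}
S(k,r)\le C_*\big(\Theta(r)+J(k)\big)\quad\text{whenever $\Psi(r)<\infty$ and $k$ is between $0$ and $r$.}
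\end{equation}

\begin{teor}[Linear estimate]\label{t:lin}
Let $\nu>0$. The estimate $\norm\xi^2_{L^2(Q)}\le C\cD$ holds for all data if and only if {\rm(C$_\Psi$)} holds. In this case also $\norm u^2_{L^2(0,T;H^2(\Omega))}\le C\cD$.
\end{teor}

If no estimate is requested, the dimension plays a role. For $r\ge0$ we define a nondecreasing weight $\Theta\ge\Psi$ as follows.
\begin{itemize}
\item If $d\ge4$, then $\Theta(r)=\Psi(r)+r^{q_d}$, where $q_d=2(d+1)/(d-3)$.
\item If $d=3$, the weight depends on a parameter $\delta>0$:
\[
\Theta(r)=\Theta_\delta(r)=\inf\Big\{\Lambda\ge e\Psi(r):\ \int_0^r\frac{r-\sigma}{\log(\Lambda/\Psi(\sigma))}\,d\sigma\le\delta\Big\}.
\]
\item If $d=2$, then $\Theta(r)=\Psi(r)$ when $b<\infty$ and $\cI:=\int_0^b\Psi(\sigma)^{1/4}(b-\sigma)^{1/2}d\sigma<\infty$. Otherwise $\Theta(r)=+\infty$.
\end{itemize}
Note that $\Theta_\delta(r)\le e^{1+r^2/(2\delta)}\Psi(r)$. Hence, \emph{if $K$ is bounded and $d\ge3$, condition \eqref{C} is the same as} (C$_\Psi$).

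\begin{teor}[Square integrability]\label{t:L2}
Let $\nu>0$ and let $\Theta$ be as above. One has $\xi\in L^2(Q)$ for all data if and only if \eqref{C} holds (for some $\delta>0$ if $d=3$). In this case $u\in L^2(0,T;H^2(\Omega))$.
\end{teor}

If $\xi\in L^2(Q)$, then \eqref{var} extends to all $z\in\cV$. By uniqueness, we obtain the announced sharp form of the theorem of Calatroni and Colli.

\begin{corol}
Let $\nu>0$. The conclusion of \cite[Theorem~2.5]{CC} holds for all data if and only if \eqref{E} and \eqref{C} are satisfied.
\end{corol}

\begin{obs}[Examples]
(i) Condition \eqref{dom} implies \eqref{E} and, by \eqref{elem}, (C$_\Psi$).

(ii) If $J$ is bounded on $K$, then (C$_\Psi$) holds for every $\beta_\Gamma$. This covers the logarithmic and the double obstacle potentials.

(iii) Let $D(\beta)=D(\beta_\Gamma)=(-1,1)$, with $|\bo|\simeq(1-|r|)^{-p}$ and $|\bo_\Gamma|\simeq(1-|r|)^{-q}$ near $\pm1$, where $p,q>0$. Then \eqref{E} holds. For $k<r$ close to $1$,
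\[
S(k,r)\simeq(1-k)^{\frac{1-3p}2}\,\kappa\Big(\frac{1-r}{1-k}\Big),\qquad\kappa(x)=\int_x^1\sigma^{-2p}d\sigma\,\Big(\int_x^1\sigma^{-p}d\sigma\Big)^{-1/2},
\]
and $J(k)\simeq(1-k)^{(1-3p)/2}$ if $p>1/3$. If $p<1/2$, then $\kappa$ is bounded and (C$_\Psi$) holds. If $p\ge1/2$, then $\kappa(0+)=\infty$. Fixing a small ratio $(1-r)/(1-k)$, we see that (C$_\Psi$) forces $J\le C\Psi$, which is also sufficient by \eqref{elem}. Since $\hb=o(J)$ at $\pm1$, this means $q\ge(3p-1)/4$. For $d=2$, condition \eqref{C} holds in addition when $\cI=\infty$, that is, when $q\ge3$ or $p\ge7$.
\end{obs}

\section{Continuous dependence on the data}\label{s:dep}

For later use we allow the two solutions to have different coefficients $\nu_1,\nu_2$. Let $u=u_1-u_2$ and $v=v_1-v_2$, and test the difference of the identities \eqref{var} by $T_m(u)$. The terms containing $\xi_i$ and $\xi_{\Gamma,i}$ are nonnegative by monotonicity. We discard them and let $m\to\infty$, which gives
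\begin{multline}\label{diff}
\frac12\frac d{dt}\big(\norm u_H^2+\norm v_{H_\Gamma}^2\big)+\norm{\nabla u}_H^2+\int_\Gamma(\nu_1\nabla_\Gamma v_1-\nu_2\nabla_\Gamma v_2)\cdot\nabla_\Gamma v\\
\le C\big(\norm u_H^2+\norm v_{H_\Gamma}^2\big)+\norm{f_1-f_2}_H^2+\norm{f_{\Gamma,1}-f_{\Gamma,2}}_{H_\Gamma}^2 .
\end{multline}
For $\nu_1=\nu_2$, Gronwall's lemma yields the estimate of Theorem~\ref{t:dep}. Once $u$ is known, \eqref{var} determines first $\xi$, through $z\in C_c^\infty(\Omega)$, and then $\xi_\Gamma$. \qed

\section{Existence}\label{s:ex}

We regard $\Phi$ as a function on $\cH=H\times H_\Gamma$, equal to $+\infty$ unless its argument is $(z,z|_\Gamma)$ with $z\in\cV_\nu$. It is proper, convex and lower semicontinuous. For $(f,g)\in\cH$ we write $(f,g)\in\cA(u,v)$ if $\Phi(u,v)<\infty$, $v\in V_\Gamma$, and there are $\xi\in L^1(\Omega)$ and $\xi_\Gamma\in H_\Gamma$ such that $\xi\in\beta(u)$, $\xi_\Gamma\in\gamma(v)$ a.e.\ and
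\begin{equation}\label{ell}
\int_\Omega(\nabla u\cdot\nabla z+\xi z)+\int_\Gamma(\nu\nabla_\Gamma v\cdot\nabla_\Gamma z+\xi_\Gamma z)=\int_\Omega fz+\int_\Gamma gz\qquad\forall z\in C^\infty(\overline\Omega).
\end{equation}
By density and truncation, \eqref{ell} then holds for all bounded $z\in\cV_\nu$.

Let $\zeta$ be a smooth function of $\varrho$, equal to $1$ for $\varrho\le h$ and to $0$ for $\varrho\ge2h$. We regard the vector fields $Y_j=\zeta(e_j-\partial_j\varrho\,\nabla\varrho)$, $j=1,\dots,d$, as derivations. They are tangent to $\Gamma$, so integration by parts with the adjoints $Y_j^*z=-\dive(zY_j)$ produces no boundary terms. The operator $L=\sum_jY_j^*Y_j$ satisfies
\begin{equation}\label{L}
Lu=-\Delta u+\partial_s^2u+\Delta\varrho\,\partial_su\quad\text{for }\varrho\le h,\qquad(Lu)|_\Gamma=-\Delta_\Gamma(u|_\Gamma).
\end{equation}

\begin{propos}\label{p:ell}
We have $\cA=\partial\Phi$. If $(f,g)\in\cA(u,v)$ and $N=\norm{(f+u,g+v)}_\cH^2$, then $u\in H^2_{\rm loc}(\Omega)$, $\partial_nu-\nu\Delta_\Gamma v+\xi_\Gamma=g$ a.e.\ on $\Gamma$, and
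\begin{multline}\label{ellest}
\norm u_V^2+\norm v_{V_\Gamma}^2+\nu\sum_j\norm{Y_ju}_V^2+\norm\xi_{L^1(\Omega)}^2+\int_\Omega\varrho\,\xi^2\\
+\int_\Gamma\Big(|\partial_nu|^2+\nu^2|\Delta_\Gamma v|^2+\xi_\Gamma^2+|\bo_\Gamma(v)|^2+\hb(v)\Big)\le CN .
\end{multline}
\end{propos}

We first check that $\cA\subset\partial\Phi$. Let $\Phi(z)<\infty$ and $z_m=u+T_m(z-u)$. Since $z_m$ lies between $u$ and $z$, its trace takes values in $K$, and $\Phi(z_m)\to\Phi(z)$ by dominated convergence. Testing \eqref{ell} by $z_m-u$ we get
\[
\int_\Omega f(z_m-u)+\int_\Gamma g(z_m-v)\le\Phi(z_m)-\Phi(u),
\]
and we let $m\to\infty$.

The resolvent of $\partial\Phi$ is single valued, and \eqref{ell} determines $\xi$ and $\xi_\Gamma$. So it remains to construct, for any $(F,G)\in\cH$, a solution of $(u,v)+\cA(u,v)\ni(F,G)$ with the stated properties, where $N=\norm{(F,G)}_\cH^2$.

For $\eps\in(0,1)$, let $\beta_\eps,\beta_{\Gamma,\eps}$ be the Yosida approximations and let $\hb_\eps,\hb_{\Gamma,\eps}$ be their primitives vanishing at $0$. Put $\nu_\eps=\nu+\eps$. Minimization over $\cV$ yields a solution of
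\begin{align}
-\Delta u_\eps+\beta_\eps(u_\eps)&=f_\eps:=F-u_\eps\quad\text{in }\Omega,\label{a1}\\
\partial_nu_\eps-\nu_\eps\Delta_\Gamma v_\eps+\beta_{\Gamma,\eps}(v_\eps)&=g_\eps:=G-v_\eps\quad\text{on }\Gamma,\qquad v_\eps=u_\eps|_\Gamma.\label{a2}
\end{align}
Linear elliptic regularity gives, in turn, $u_\eps\in H^{3/2}(\Omega)$, $\partial_nu_\eps\in H_\Gamma$, $v_\eps\in H^2(\Gamma)$ and $u_\eps\in H^2(\Omega)$.

\subsection{Estimates}
In this subsection we omit the index $\eps$ from $u,v,f,g,\nu$.

\subsubsection{First a priori estimate}
We test \eqref{a1}--\eqref{a2} by $u$, and then by $mT_{1/m}(u)$ with $m\to\infty$. This gives
\begin{equation}\label{e1}
\norm u_V^2+\norm f_H^2+\norm g_{H_\Gamma}^2+\int_\Omega\hb_\eps(u)+\int_\Gamma\hb_{\Gamma,\eps}(v)+\norm{\beta_\eps(u)}_{L^1(\Omega)}^2\le CN .
\end{equation}

\subsubsection{Second a priori estimate}
Let $w\in H^2(\Omega)\cap H_0^1(\Omega)$ solve $-\Delta w=|f|$. Then $w\ge0$ and $\norm{\partial_nw}_{H_\Gamma}\le C\norm f_H$. We test by $z=\beta_{\Gamma,\eps}((u-w)^+)\ge0$, whose trace is $\beta_{\Gamma,\eps}(v)^+$, and subtract Green's formula for $w$:
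\[
\int_\Omega\big(\nabla(u-w)\cdot\nabla z+\beta_\eps(u)z\big)+\int_\Gamma\big(\nu\nabla_\Gamma v\cdot\nabla_\Gamma z+z^2\big)=\int_\Omega(f-|f|)z+\int_\Gamma(g-\partial_nw)z .
\]
All terms on the left are nonnegative, because $u>0$ wherever $z>0$. Hence $\norm z_{H_\Gamma}\le\norm{g-\partial_nw}_{H_\Gamma}$. The negative part is treated in the same way, and so
\begin{equation}\label{e2}
\norm{\beta_{\Gamma,\eps}(v)}_{H_\Gamma}^2\le CN .
\end{equation}

\subsubsection{Third a priori estimate}
The commutators of $\partial_i$ with $Y_j$ and $Y_j^*$ are of first order. Thus every smooth $u$ satisfies
\[
\int_\Omega\nabla u\cdot\nabla Lu\ge\sum_j\big(\norm{\nabla Y_ju}_H^2-C\norm u_V\norm{Y_ju}_V\big),\qquad\int_\Omega\beta_\eps(u)Lu=\sum_j\int_\Omega\beta_\eps'(u)|Y_ju|^2\ge0 .
\]
We also have $\norm{Lu}_H\le C\sum_j\norm{Y_ju}_V$. By Green's formula, \eqref{L} and Young's inequality,
\[
\frac12\sum_j\norm{Y_ju}_V^2\le C\big(\norm{-\Delta u+\beta_\eps(u)}_H^2+\norm u_V^2\big)-\int_\Gamma\partial_nu\,\Delta_\Gamma v .
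\]
By density this holds for all $u\in H^2(\Omega)$ with trace in $H^2(\Gamma)$. Now \eqref{a2} and \eqref{e2} give $\norm{\partial_nu-\nu\Delta_\Gamma v}_{H_\Gamma}^2\le CN$. Expanding the square and using the last inequality for the mixed term, we obtain
\begin{equation}\label{e3}
\norm{\partial_nu}_{H_\Gamma}^2+\nu^2\norm{\Delta_\Gamma v}_{H_\Gamma}^2+\nu\sum_j\norm{Y_ju}_V^2\le CN .
\end{equation}

\subsubsection{Fourth a priori estimate}
The field $X=-\zeta\nabla\varrho$ equals $n$ on $\Gamma$. Multiplying \eqref{a1} by $X\cdot\nabla u$ leads to the classical identity of Rellich and Pohozaev,
\begin{multline*}
\int_\Gamma\Big(\frac12|\nabla_\Gamma v|^2+\hb_\eps(v)-\frac12|\partial_nu|^2\Big)\\
=\int_\Omega\Big(\frac12|\nabla u|^2+\hb_\eps(u)\Big)\dive X-\int_\Omega DX\nabla u\cdot\nabla u+\int_\Omega f\,X\cdot\nabla u .
\end{multline*}
Hence \eqref{e1} and \eqref{e3} imply
\begin{equation}\label{e4}
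\norm{\nabla_\Gamma v}_{H_\Gamma}^2+\int_\Gamma\hb_\eps(v)\le CN .
\end{equation}
Finally, let $\omega$ solve $-\Delta\omega=1$ with $\omega|_\Gamma=0$, so that $c\varrho\le\omega\le C\varrho$. We test \eqref{a1} by $\omega\beta_\eps(u)$ and use $\int_\Omega\nabla\omega\cdot\nabla\hb_\eps(u)\ge\int_\Gamma\partial_n\omega\,\hb_\eps(v)$. By \eqref{e4},
\begin{equation}\label{e5}
\int_\Omega\varrho\,\beta_\eps(u)^2\le CN .
\end{equation}

\subsection{Passage to the limit}
Along a subsequence, $u_\eps\rightharpoonup u$ in $\cV$ and in $H^2_{\rm loc}(\Omega)$, and $(u_\eps,v_\eps)\to(u,v)$ in $\cH$. Moreover
\[
\beta_\eps(u_\eps)\rightharpoonup\xi\ \text{ in }L^2_{\rm loc}(\Omega),\qquad\beta_{\Gamma,\eps}(v_\eps)\rightharpoonup\xi_\Gamma'\ \text{ and }\ \partial_nu_\eps\rightharpoonup p\ \text{ in }H_\Gamma .
\]
By maximal monotonicity, $\xi\in\beta(u)$ and $\xi_\Gamma'\in\beta_\Gamma(v)$. In particular $u$ and $v$ take values in $K$. The bounds \eqref{e1}--\eqref{e5} pass to the limit by lower semicontinuity. With $f=F-u$ and $g=G-v$ we have
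\[
-\Delta u+\xi=f,\qquad p-\nu\Delta_\Gamma v+\xi_\Gamma'=g .
\]
However, $p$ need not be $\partial_nu$, because $\beta_\eps(u_\eps)$ may concentrate on $\Gamma$.

By \eqref{e1} we may assume that $\beta_\eps(u_\eps)^\pm$ converge weakly star as measures on $\overline\Omega$. Let $\lambda_\pm\ge0$ be the restrictions of the limits to $\Gamma$. Then \eqref{a1} gives
\begin{equation}\label{green}
\int_\Omega\big(\nabla u\cdot\nabla z+(\xi-f)z\big)=\int_\Gamma pz-\int_\Gamma z\,d(\lambda_+-\lambda_-)\qquad\forall z\in C^\infty(\overline\Omega).
\end{equation}
Fix $a<k<k'<b$ and a smooth nondecreasing $\theta$ which is $0$ below $k$ and $1$ above $k'$. The function $\beta_\eps\theta-\beta_\eps^+$ is bounded on $\R$, uniformly in $\eps$. Therefore $\beta_\eps(u_\eps)\theta(u_\eps)$ converges, as a measure on $\overline\Omega$, to $\xi\theta(u)+\lambda_+$. We test \eqref{a1} by $\theta(u_\eps)z$ with smooth $z\ge0$, drop the nonnegative term containing $\theta'$, and let $\eps\searrow0$:
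\[
\int_\Gamma z\,d\lambda_+\le\int_\Omega\theta(u)\big((f-\xi)z-\nabla u\cdot\nabla z\big)+\int_\Gamma\theta(v)\,pz .
\]
Now let $k\nearrow b$. Almost everywhere on $\{u=b\}$ we have $\nabla u=0$ and $f-\xi=-\Delta u=0$, so the integral over $\Omega$ tends to $0$. This, and the symmetric argument at $a$, show that $\lambda_\pm$ are functions with
\[
0\le\lambda_+\le p\,\mathbf 1_{\{v=b\}},\qquad0\le\lambda_-\le-p\,\mathbf 1_{\{v=a\}}.
\]
Thus $\lambda=\lambda_+-\lambda_-$ satisfies $|\lambda|\le|p|$ and $\lambda\in\partial I_K(v)$. By \eqref{green}, $\partial_nu=p-\lambda$. Setting $\xi_\Gamma=\xi_\Gamma'+\lambda\in\gamma(v)$, we obtain \eqref{ell} and \eqref{ellest}. This proves Proposition~\ref{p:ell}. \qed

\begin{proof}[Proof of Theorem~\ref{t:ex}]
We use \cite[Theorem~3.6 and Lemma~3.3]{Br}. If $\Phi(U_0)<\infty$ and $\mathcal F\in L^2(0,T;\cH)$, then the problem $U'+\partial\Phi(U)\ni\mathcal F$, $U(0)=U_0$, has a unique solution in $H^1(0,T;\cH)$. Moreover $\Phi(U)$ is absolutely continuous, and $\norm{U'}_\cH^2+\frac d{dt}\Phi(U)=(\mathcal F,U')_\cH$.

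The Lipschitz terms $\pi,\pi_\Gamma$ are included by the contraction principle. Gronwall's lemma then bounds $\norm{(u,v)}^2_{H^1(0,T;\cH)}+\sup_t\Phi(u)$ by $C\cD$. For a.a.\ $t$,
\begin{equation}\label{frozen}
(\tilde f,\tilde g):=\big(f-\partial_tu-\pi(u),\,f_\Gamma-\partial_tv-\pi_\Gamma(v)\big)\in\cA(u,v),
\end{equation}
and the corresponding numbers $N(t)$ satisfy $\int_0^TN\le C\cD$. The measurability in time of $\xi$, $\xi_\Gamma$ and $\partial_nu$ follows from the equations and Pettis' theorem. It remains to integrate \eqref{ellest} over $(0,T)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:E}]
The sets $\gamma(r)$ and $\beta_\Gamma(r)$, $r\in K$, can differ only at a finite endpoint, say $b$. If $\hb(b)=\infty$, then $v\ne b$ a.e., because $\Psi(v)\in L^1(\Sigma)$. If $D(\beta_\Gamma)\subset(-\infty,b]$, then $\beta_\Gamma(b)$ is empty or unbounded above, so $\gamma(b)=\beta_\Gamma(b)$. Hence \eqref{E} is sufficient.

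Conversely, let $\hb(b)<\infty$ and $b<\sup D(\beta_\Gamma)$. Then there is $\mu\in\gamma(b)\setminus\beta_\Gamma(b)$. If $b=0$, let $u=0$. If $b>0$, let $\psi$ solve
\[
\psi'=-(1+2\hb(\psi))^{1/2},\qquad\psi(0)=b,
\]
on an interval $[0,s_0]\subset[0,h]$ on which $\psi>0$. Then $\psi\in W^{2,1}(0,s_0)$ and $\psi''=\bo(\psi)$. Let $u$ be $\psi(\varrho)$ multiplied by a smooth cut-off with values in $[0,1]$, equal to $1$ for $\varrho\le s_0/2$ and to $0$ for $\varrho\ge s_0$.

In both cases $\xi=\bo(u)$ is integrable, and the functions $f=-\Delta u+\xi+\pi(u)$ and $f_\Gamma=\partial_nu+\mu+\pi_\Gamma(b)$ are bounded. For these sources and $u_0=u$, the unique solution is the stationary quadruplet $(u,b,\xi,\mu)$, and $\mu\notin\beta_\Gamma(b)$.
\end{proof}

\section{Sufficiency of the compatibility condition}\label{s:suf}

In this section and the next, $\nu>0$.

\subsection{The boundary layer in one dimension}

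\begin{lemm}\label{l:1d}
Let $U\in W^{2,1}(0,h)$ and $\xi\in L^1(0,h)$ satisfy $\xi\in\beta(U)$ a.e. Put $F=\xi-U''$ and $r=U(0)$. Assume that $\hb(r)<\infty$ and
\[
M^2:=1+\int_0^hF^2+\int_{h/2}^h\big(U^2+U'^2+\xi^2\big)<\infty .
\]
Then there is $k$ between $0$ and $r$ such that, with $C$ depending only on $h$,
\[
J(k)\le CM^2,\qquad\int_0^{h/2}\xi^2\le C\big(M^2+S(k,r)\big).
\]
\end{lemm}

\begin{proof}
By symmetry let $r\ge0$. Choose $s_1\in(h/2,h)$ at which $|U|+|U'|+|\bo(U)|\le CM$. Let $E$ consist of $s_1$ and of those $s\in(0,s_1)$ for which
\[
U(s)\in D(\beta)\quad\text{and}\quad-U'(s)\,\bo(U(s))\le M^2 .
\]

\emph{Step 1: if $s_*\in E$, then $\int_{s_*}^{s_1}\xi^2\le CM^2$.}
Multiply $\xi=F+U''$ by $\beta_\eps(U)$ and integrate by parts. Since $\beta_\eps$ is nondecreasing and lies between $0$ and $\bo$,
\[
\int_{s_*}^{s_1}\beta_\eps(U)^2\le\int_{s_*}^{s_1}F\beta_\eps(U)+\big[U'\beta_\eps(U)\big]_{s_*}^{s_1}\le\frac12\int_{s_*}^{s_1}\beta_\eps(U)^2+CM^2 .
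\]
Letting $\eps\searrow0$ we bound $\bo(U)$ in $L^2(s_*,s_1)$. Now $\xi=\bo(U)$, except where $U$ takes one of the countably many values at which $\beta$ is multivalued. There $U''=0$, hence $\xi=F$, almost everywhere. The claim follows.

\emph{Step 2: if $s_*\in E$, then $J(U(s_*)^+)\le CM^2$.}
For $k_1=U(s_1)^+$ we have $J(k_1)\le2\bo(k_1)^{3/2}k_1^{1/2}\le CM^2$. So we may assume that $k:=U(s_*)>k_1$. If $U'(s_*)>0$, we move $s_*$ to a maximum point of $U$ in $(s_*,s_1)$. This increases $k$ and preserves the bound of Step~1. Thus we may suppose that $P:=-U'(s_*)\ge0$, and that either $P=0$ or $P\bo(k)\le M^2$.

For $\eta>0$ let $W$ solve $W''=|U''|$, $W(s_*)=\eta$, $W'(s_*)=P$. Then $W'\ge0$ and $k+\eta-W\le U$ on $[s_*,s_1]$. Integrating $(W'^3/W)'=3W'^2W''/W-W'^4/W^2$ and using Young's inequality and Step~1, we get
\[
\int_{s_*}^{s_1}\frac{W'^4}{W^2}\le\frac{2P^3}\eta+9\int_{s_*}^{s_1}U''^2\le\frac{2P^3}\eta+CM^2 .
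\]
We substitute $\sigma=k+\eta-W(s)$ and note that $\bo(\sigma)\le\xi(s)$ when $\sigma>0$. This gives
\[
\int_{k_1}^k\frac{\bo(\sigma)^{3/2}\,d\sigma}{(k+\eta-\sigma)^{1/2}}\le\int_{s_*}^{s_1}|\xi|^{3/2}\frac{W'}{W^{1/2}}\le\int_{s_*}^{s_1}\Big(\xi^2+\frac{W'^4}{W^2}\Big)\le\frac{2P^3}\eta+CM^2 .
\]
The interval $(0,k_1)$ contributes at most $J(k_1)$ to $J(k)$. If $P=0$, we conclude by letting $\eta\searrow0$. If $\bo(k)=0$, then $J(k)=0$. Otherwise we take $\eta=P^2/\bo(k)$, so that $P^3/\eta\le M^2$. For $\sigma\le k-\eta$ we have $k+\eta-\sigma\le2(k-\sigma)$, and the values $\sigma>k-\eta$ contribute at most $2\bo(k)^{3/2}\eta^{1/2}\le2M^2$. Again $J(k)\le CM^2$.

\emph{Step 3.} Let $\tau=\inf E$ and $k=U(\tau)^+$. Since $J$ is lower semicontinuous, Steps 1 and 2 give $\int_\tau^{s_1}\xi^2+J(k)\le CM^2$. If $\tau=0$ we are done.

Let $\tau>0$. On $(0,\tau)$ the function $U$ does not vanish, and $-U'\bo(U)>M^2$ a.e. As $r\ge0$, it follows that $U$ is positive there and decreases strictly from $r$ to $k$. In particular $\xi=\bo(U)$ a.e.\ in $(0,\tau)$. For $P=-U'$ we have $P\xi>M^2$, and therefore
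\[
(P^2)'=2P(F-\xi)\le-P\xi+\frac{PF^2}\xi\le-P\xi+\frac{F^2}{M^2}P^2 .
\]
We multiply by $\exp(-M^{-2}\int_0^sF^2)$, which lies in $[e^{-1},1]$, and integrate over $(s,\tau)$. The result is
\[
P(s)^2\ge e^{-1}\int_s^\tau P\xi=e^{-1}\big(\hb(U(s))-\hb(k)\big).
\]
Consequently
\[
\int_0^\tau\xi^2\le\sqrt e\int_k^r\frac{\bo(\sigma)^2\,d\sigma}{(\hb(\sigma)-\hb(k))^{1/2}}\le2\sqrt e\,S(k,r).
\]
The last step is Chebyshev's integral inequality in the variable $x=\hb(\sigma)-\hb(k)$, applied to the nondecreasing factor $\bo$ and the decreasing factor $x^{-1/2}$.
\end{proof}

Let $(u,v,\xi,\xi_\Gamma)$ be a solution. By \eqref{L} and \eqref{frozen},
\[
-\partial_s^2u+\xi=F:=\tilde f+\Delta\varrho\,\partial_su-Lu\qquad\text{for }0<s<h .
\]
By \eqref{ellest}, the squared $L^2$ norm of $F$ is at most $C\cD$. So Lemma~\ref{l:1d} applies on the normal segment at a.a.\ $(y,t)\in\Sigma$, with $r=v(y,t)$ and $\int_\Sigma M^2\le C\cD$. For any weight $\Theta$ satisfying \eqref{C} we get
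\begin{equation}\label{line}
\int_0^{h/2}\xi^2\,ds\le C\big(M^2+\Theta(v)\big)\quad\text{a.e. on }\Sigma .
\end{equation}
In the region $\varrho\ge h/2$, the function $\xi$ is controlled by Theorem~\ref{t:ex}. Taking $\Theta=\Psi$ proves sufficiency in Theorem~\ref{t:lin}. Since $v\in L^2(0,T;H^2(\Gamma))$, the $H^2$ statements in Theorems~\ref{t:lin} and~\ref{t:L2} follow from regularity for the Dirichlet problem.

\subsection{Integrability of the weight}
Let $m_j=2^{-j(d+1)}$ and fix $j_0\in\mathbb Z$ with $m_{j_0}\ge|\Sigma|$. For $j\ge j_0$ set
\[
r_j=\inf\{r\ge0:\ |\{v>r\}|\le m_j\},\qquad g_j=r_{j+1}-r_j .
\]
Then $r_{j_0}=0$. By decreasing rearrangement, and since $\Psi(v)\in L^1(\Sigma)$,
\begin{equation}\label{rearr}
\sum_jm_j\Psi(r_j)<\infty,\qquad\int_\Sigma\Theta(v^+)\le\sum_jm_j\Theta(r_{j+1}).
\end{equation}
The next lemma is a parabolic version of the Sobolev inequalities for rearrangements (cf.\ \cite{BMR}). We include a proof.

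\begin{lemm}\label{l:gap}
The sequence $(2^{-j(d-3)/2}g_j)$ belongs to $\ell^2$.
\end{lemm}

\begin{proof}
We know that $v\in H^1(0,T;H_\Gamma)\cap L^2(0,T;H^2(\Gamma))$. By a partition of unity and reflection in time, $v$ is a finite sum of smooth cut-offs times functions with the same regularity on $\R^{d-1}\times\R$. We split each of these into pieces $v_i$, $i\ge0$, whose frequencies $(\eta,\tau)$ satisfy $|\eta|+|\tau|^{1/2}\simeq2^i$ (or $\le1$ for $i=0$). For some $(\alpha_i)\in\ell^2$,
\[
\norm{v_i}_{L^2}\le4^{-i}\alpha_i,\qquad\norm{\hat v_i}_{L^1}\le C2^{i(d-3)/2}\alpha_i .
\]
Put $c_j=\sum_i2^{-|i-j|/2}\alpha_i$, so that $(c_j)\in\ell^2$. Write $v=v'+v''$, where $v'$ collects the pieces with $i\le j$.

For large $j$, the parabolic cylinders in $\Sigma$ of radius $C2^{-j}$ have measure greater than $2m_j$. The oscillation of $v'$ on such a cylinder is at most
\[
C\sum_{i\le j}2^{i-j}2^{i(d-3)/2}\alpha_i\le C2^{j(d-3)/2}c_j .
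\]
Moreover $\norm{v''}_{L^2(\Sigma)}\le C4^{-j}c_j$. Hence $|v''|\le C2^{j(d-3)/2}c_j$ outside a set $B$ with $|B|<m_{j+1}$.

If $r_{j+1}>0$, then $|\{v\ge r_{j+1}\}|\ge m_{j+1}$, so $v\ge r_{j+1}$ at some point outside $B$. The cylinder centered there contains a point outside $B$ at which $v\le r_j$. Therefore $g_j\le C2^{j(d-3)/2}c_j$.
\end{proof}

We now prove sufficiency in Theorem~\ref{t:L2}. By symmetry, it is enough to show that the left-hand side of \eqref{line} is integrable over $\{v\ge0\}$.

\emph{Case $d\ge4$.} By Lemma~\ref{l:gap} and Young's convolution inequality, $(2^{-j(d-3)/2}r_j)\in\ell^2\subset\ell^{q_d}$. This says that $\sum_jm_jr_j^{q_d}<\infty$. Hence $\Theta(v^+)\in L^1(\Sigma)$ by \eqref{rearr}.

\emph{Case $d=3$.} Here $(g_j)\in\ell^2$. Put $\Lambda_j=\sum_{i\le j}e^{1+j-i}\Psi(r_i)$. Since $e<16$, we have $\sum_jm_j\Lambda_j<\infty$. Let $\mu_{ij}=(r_j-r_i)/(j-i)$ be the average of $g_i,\dots,g_{j-1}$. For $i<j$ and $\sigma\le r_{i+1}$ we have $\log(\Lambda_j/\Psi(\sigma))\ge j-i$, whence
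\[
\int_0^{r_j}\frac{r_j-\sigma}{\log(\Lambda_j/\Psi(\sigma))}\,d\sigma\le\sum_{i<j}g_i\mu_{ij}.
\]
Hardy's inequality gives $\sum_{i<j}\mu_{ij}^2\le4\sum_ig_i^2$, and $\mu_{ij}\to0$ as $j\to\infty$ for fixed $i$. So the right-hand side tends to $0$. Thus, for every $\delta>0$, we have $\Theta_\delta(r_j)\le\Lambda_j$ for large $j$. Each $\Theta_\delta(r_j)$ is finite, and \eqref{rearr} gives $\Theta_\delta(v^+)\in L^1(\Sigma)$.

\emph{Case $d=2$.} If $\Theta=\Psi$ on $[0,\infty)$ there is nothing to prove, so let $b=\infty$ or $\cI=\infty$. By Lemma~\ref{l:gap}, $r_\infty=\lim r_j=\operatorname{ess\,sup}v^+$ is finite, and $w_j=r_\infty-r_j$ satisfies $\sum_j2^jw_j^2<\infty$. If $r_\infty=b$, then Young's inequality and \eqref{rearr} give
\[
\cI\le\sum_j\Psi(r_{j+1})^{1/4}w_j^{3/2}\le\sum_j\big(8^{-j}\Psi(r_{j+1})+2^jw_j^2\big)<\infty,
\]
a contradiction. So $r_\infty<b$. By \eqref{elem}, $S(k,v)$ is then bounded on $\{v\ge0\}$, and Lemma~\ref{l:1d} gives the claim. \qed

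\section{Necessity of the compatibility condition}\label{s:nec}

The solution for $\pi=\pi_\Gamma=0$ also solves the general problem, with sources $f+\pi(u)$ and $f_\Gamma+\pi_\Gamma(v)$. This change increases $\cD$ at most by a constant factor. So we may assume $\pi=\pi_\Gamma=0$. We take $u_0=0$ and $f,f_\Gamma\ge0$. Testing \eqref{var} by $\min\{u^-,1\}$ shows that $u\ge0$.

By symmetry, we consider violations of \eqref{C} with $r>0$. Call $(k,r)$ \emph{regular} if $0<k<r<b$, $\hb(k)>0$ and $\Psi(r)<\infty$. If $S(k,r)>C_*(\Theta(r)+J(k))$ for some pair, then the same is true for a regular pair. Indeed, we may decrease $r$ slightly. If $\hb(k)=0$, we may also move $k$ slightly beyond the largest zero of $\hb$.

\subsection{Two comparison lemmas}
Fix local coordinates $y\in\R^{d-1}$ on $\Gamma$, and let $Z(R)=\{|y|<R,\ |t-T/2|<R^2\}\subset\Sigma$ for $0<R\le R_*$. Here $R_*\le h$ is small and fixed.

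We say that a property of the solution is \emph{enforced at cost} $\kappa$ if it holds whenever $f\ge f^*$ and $f_\Gamma\ge f_\Gamma^*$, for some nonnegative $f^*,f_\Gamma^*$ with $\norm{f^*}^2_{L^2(Q)}+\norm{f_\Gamma^*}_{L^2(\Sigma)}^2\le\kappa$. Countably many properties are enforced together at the sum of their costs: take $f^*=(\sum_i(f_i^*)^2)^{1/2}$, and likewise on $\Sigma$.

We use the following comparison principle. Let $w(y,s,t)$ be defined on a cylinder $O=Z(R)\times[0,h')$, $h'\le h$. Suppose that $w$ is smooth in $(y,t)$, of class $W^{2,\infty}$ in $s$, and satisfies $w\le u$ outside a compact subset of $O$. Suppose also that
\begin{equation}\label{sub}
\begin{aligned}
\partial_tw-\Delta w+\xi&\le f&&\text{where }w>u,\\
\partial_nw+\partial_tw-\nu\Delta_\Gamma w+\xi_\Gamma&\le f_\Gamma&&\text{where $s=0$ and }w>v .
\end{aligned}
\end{equation}
Then $w\le u$ in $O$. To see this, test \eqref{var} by the bounded function $z=(w-u)^+\mathbf 1_O$ and subtract the result from Green's formula for $w$. One finds $\frac d{dt}(\norm z_H^2+\norm z_{H_\Gamma}^2)\le0$, and $z(0)=0$.

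For $0<r<b$ let $\psi_r$ solve
\[
\psi_r'=-\big(2\hb(\psi_r^+)+4r^2/h^2\big)^{1/2},\qquad\psi_r(0)=r,
\]
and let $\psi_0=0$. Put $P_r=(2\hb(r)+4r^2/h^2)^{1/2}\le C\Psi(r)^{1/2}$. For $s\ge0$ we have
\[
\psi_r''=\bo(\psi_r^+),\qquad|\psi_r'|\le P_r,\qquad r-P_rs\le\psi_r(s)\le r(1-2s/h).
\]
Moreover $\psi_r-r\le\psi_{r'}-r'$ for $r'\le r$. Indeed, the difference vanishes at $s=0$ and is nonincreasing wherever it is positive. We denote by $\mathsf L(r,R)$ the property
\[
u\ge\psi_r(s)\quad\text{a.e. in }Z(R)\times(0,h).
\]
It implies $v\ge r$ on $Z(R)$. Note that $\mathsf L(0,R)$ always holds.

\begin{lemm}\label{l:lift}
Let $0\le r'<r<b$, $\Psi(r)<\infty$, and $4R/3\le R'\le R_*$. Given $\mathsf L(r',R')$, the property $\mathsf L(r,R)$ is enforced at cost
\[
C\big(\Psi(r)R'^{\,d+1}+(r-r')^2\kappa\big),
\]
where $\kappa=R'^{\,d-3}$. If $d=3$, one may take $\kappa=1/\log(R'/R)$.
\end{lemm}

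\begin{proof}
There is $\chi\in C_c^\infty(Z(R'))$ with $0\le\chi\le1$, $\chi=1$ on $Z(R)$, and
\[
\int\big(|\partial_t\chi|^2+|\nabla_y\chi|^2+|D_y^2\chi|^2\big)\le C\kappa .
\]
For $\kappa=R'^{\,d-3}$ this follows by scaling. For $d=3$, take the average of the cut-offs between $Z((3/4)^{i+1}R')$ and $Z((3/4)^iR')$, over those $i\ge0$ with $(3/4)^{i+1}R'\ge R$. Their derivatives have disjoint supports.

Put $w=\psi_r(s)-(r-r')(1-\chi)$ on $Z(R')\times[0,h)$. Where $\chi=0$ we have $w\le\psi_{r'}\le u$, and for $s\ge h/2$ we have $w\le0\le u$. Where $w>u$ we have $0\le u<\psi_r(s)$, hence $\xi\le\bo(\psi_r)=\psi_r''$. In the same way $\xi_\Gamma\le\bo_\Gamma(r)$ where $w>v$. Thus \eqref{sub} holds as soon as, on this cylinder,
\[
f\ge CP_r+(r-r')|\partial_t\chi-\Delta\chi|,\qquad f_\Gamma\ge P_r+\bo_\Gamma(r)+(r-r')|\partial_t\chi-\nu\Delta_\Gamma\chi| .\qedhere
\]
\end{proof}

\begin{lemm}\label{l:layer}
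Let $(k,r)$ be regular and $3R\le R_*$. Given $\mathsf L(r,3R)$, the inequality
\[
\int_{Z(R)\times(0,R)}\xi^2\ge cR^{d+1}S(k,r)-CP_r^2R^d
\]
is enforced at cost $C\big(J(k)R^{d+1}+P_r^2R^d\big)$.
\end{lemm}

\begin{proof}
Let $\phi$ be the strictly decreasing solution of
\[
\phi'=-\big(2|\hb(\phi^+)-\hb(k)|\big)^{1/2},\qquad\phi(0)=r .
\]
It exists and crosses the level $k$ at a finite point $s=\ell$, because $\bo\ge c>0$ near $k$. We have $|\phi'|\le P_r$ and $\phi''=\operatorname{sign}(\phi-k)\,\bo(\phi^+)$. Hence $F_0:=\bo(\phi^+)-\phi''$ vanishes for $s<\ell$ and equals $2\bo(\phi^+)$ for $s>\ell$. As $\hb(k)-\hb(\sigma)\ge\bo(\sigma)(k-\sigma)$, the substitution $\sigma=\phi(s)$ gives
\[
\int_0^\infty F_0^2\le4J(k),\qquad\int_0^\ell\bo(\phi)^2\ge\frac12S(k,r).
\]
Also $\int_0^\ell\bo(\phi)=|\phi'(0)|\le P_r$. If $\ell>R$, monotonicity gives $\bo(\phi(R))\le P_r/R$, and so $\int_R^\ell\bo(\phi)^2\le P_r^2/R$. In all cases,
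\begin{equation}\label{gain}
\int_0^R\bo(\phi^+)^2\ge\frac12S(k,r)-\frac{P_r^2}R .
\end{equation}

Let $\chi(y,s,t)\in[0,1]$ be a standard cut-off, equal to $1$ on $Z(R)\times[0,R]$ and compactly supported in $O=Z(3R)\times[0,3R)$. Put $w=\phi(s)-P_rs(1-\chi)$. Where $\chi=0$ we have $w\le r-P_rs\le\psi_r\le u$. For $s=0$ we have $w=r\le v$, so the second condition in \eqref{sub} is void. Where $w>u$ we have $0\le u<\phi$, hence $\xi\le\bo(\phi)$ and
\[
\partial_tw-\Delta w+\xi\le F_0(s)+CP_r/R .
\]
The right-hand side, restricted to $O$, has the stated cost. If $f$ dominates it, then $u\ge\phi(s)$ in $Z(R)\times(0,R)$. There $|\xi|\ge\bo(\phi^+)$, and \eqref{gain} concludes the proof.
\end{proof}

\subsection{End of the proof of Theorem~\ref{t:lin}}
Let $(k,r)$ be regular and $R=R_*/4$. We apply Lemma~\ref{l:lift} to pass from $\mathsf L(0,4R)$ to $\mathsf L(r,3R)$, and then Lemma~\ref{l:layer}. This produces data with
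\[
\cD\le C\big(\Psi(r)+J(k)\big),\qquad\norm\xi^2_{L^2(Q)}\ge cS(k,r)-C\Psi(r).
\]
Hence the linear estimate implies (C$_\Psi$). \qed

\subsection{End of the proof of Theorem~\ref{t:L2}}
Suppose that \eqref{C} fails (for every $\delta$ if $d=3$). Up to symmetry, there are regular pairs $(k_n,r_n)$, for infinitely many $n$, with
\[
S_n:=S(k_n,r_n)>n\big(\Theta(r_n)+J(k_n)\big),
\]
where $\Theta=\Theta_{1/n}$ if $d=3$. Put $R_n=S_n^{-1/(d+1)}\to0$. We shall prove two claims.
\begin{itemize}
\item[(i)] $P_{r_n}^2R_n^d\to0$.
\item[(ii)] $\mathsf L(r_n,3R_n)$ is enforced at a cost tending to $0$. If $d=2$, this holds given a fixed family of properties of finite total cost.
\end{itemize}
Then, by Lemma~\ref{l:layer}, the inequality $\int_{Z(R_n)\times(0,R_n)}\xi^2\ge c$ is also enforced at a cost tending to $0$. Along a subsequence the costs are summable, so one pair $(f,f_\Gamma)\in L^2(Q)\times L^2(\Sigma)$ enforces all these inequalities. Since the sets of integration have measure tending to $0$, we conclude that $\xi\notin L^2(Q)$.

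\emph{Proof of {\rm(i)}.} We omit the index $n$. By \eqref{elem},
\[
\hb(k)^{3/2}\le rJ(k)=o(rS),\qquad\big(\hb(r)-\hb(k)\big)^{3/2}\le rS .
\]
If $d\ge4$, then $r^{q_d}\le S$. If $d=3$, the inequality $S>\Theta_{1/n}(r)$ gives
\begin{equation}\label{small}
\int_0^r\frac{r-\sigma}{\log(S/\Psi(\sigma))}\,d\sigma\le\frac1n,
\end{equation}
whence $r^2\le2\log S$. In both cases $r^2=o(S^{(d-2)/(d+1)})$, and therefore
\[
P_r^2\le C\big(r^2+(rS)^{2/3}\big)=o(S^{d/(d+1)}).
\]
If $d=2$, then $b<\infty$ because $\Theta(r)<\infty$. For $B=\hb(r)-\hb(k)$ and any $\eta\in(0,b)$, the Cauchy-Schwarz inequality gives $B\le\hb(b-\eta)+(\eta S)^{1/2}B^{1/4}$. Hence $B=o(S^{2/3})$, and so $P_r^2=o(S^{2/3})$.

\emph{Proof of {\rm(ii)} for $d\ge4$.} By Lemma~\ref{l:lift}, the passage from $\mathsf L(0,4R_n)$ to $\mathsf L(r_n,3R_n)$ costs
\[
C\big(\Psi(r_n)/S_n+(r_n^{q_d}/S_n)^{2/q_d}\big)\to0 .
\]

\emph{Proof of {\rm(ii)} for $d=3$.} We again omit the index $n$. The function $l(\sigma)=\log(S/\Psi(\sigma))$ is nonincreasing and left continuous on $[0,r]$, with $l(0)=\log S$ and $l(r)\ge\log n$. Let $i_0$ be the largest integer with $2^{i_0}\le l(r)$, and let $i_1$ be the smallest with $2^{i_1}>\log S$. Put
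\[
\sigma_i=\max\{\sigma\in[0,r]:l(\sigma)\ge2^i\}\quad(i_0\le i<i_1),\qquad\sigma_{i_1}=0,\qquad\tilde R_i=S^{-1/4}e^{2^i/16}.
\]
Then $\sigma_{i_0}=r$ and $\tilde R_{i_1}\le S^{-1/8}$. Since $i_0\to\infty$, for large $n$ we have $\tilde R_{i_0}\ge3R_n$ and $\tilde R_{i+1}\ge4\tilde R_i/3$. By Lemma~\ref{l:lift}, the passage from $\mathsf L(\sigma_{i+1},\tilde R_{i+1})$ to $\mathsf L(\sigma_i,\tilde R_i)$ costs at most
\[
C\big(e^{-2^{i-1}}+2^{-i}(\sigma_i-\sigma_{i+1})^2\big)\le Ce^{-2^{i-1}}+C\int_{\sigma_{i+1}}^{\sigma_i}\frac{r-\sigma}{l(\sigma)}\,d\sigma,
\]
because $l<2^{i+1}$ on $(\sigma_{i+1},\sigma_i)$. By \eqref{small}, the sum over $i_0\le i<i_1$ tends to $0$.

\emph{Proof of {\rm(ii)} for $d=2$.} Here $b<\infty$ and $\cI<\infty$. Moreover $r_n\to b$, by \eqref{elem} and $S_n\to\infty$. For $i\ge0$ put
\[
\sigma_i=b(1-2^{-i}),\qquad\tilde R_i=R_*2^{-i/2}\Psi(\sigma_i)^{-1/4},\qquad\alpha_i=2^{-3i/2}\Psi(\sigma_i)^{1/4}.
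\]
Then $\sum_i\alpha_i\le C\cI$, $4\tilde R_{i+1}/3\le\tilde R_i$, and $\Psi(\sigma_i)\tilde R_i^3+4^{-i}/\tilde R_i\le C\alpha_i$. By Lemma~\ref{l:lift} with $R'=4\tilde R_{i+1}/3$, the passage from $\mathsf L(\sigma_i,\tilde R_i)$ to $\mathsf L(\sigma_{i+1},\tilde R_{i+1})$ costs $C\alpha_{i+1}$. So all the properties $\mathsf L(\sigma_i,\tilde R_i)$ are enforced at a finite total cost.

For large $n$, let $i=i(n)$ be the largest index with $\sigma_i<r_n$ and $\tilde R_i\ge4R_n$. Then $i(n)\to\infty$. Put $R=\max\{3R_n,\tilde R_{i+1}\}$, so that $4R/3\le\tilde R_i$. The passage from $\mathsf L(\sigma_i,4R/3)$ to $\mathsf L(r_n,R)$ costs $C(\Psi(r_n)R^3+\alpha_{i+1})$. If $\tilde R_{i+1}<4R_n$, then $\Psi(r_n)R^3\le64/n$. Otherwise $R=\tilde R_{i+1}$ and $r_n\le\sigma_{i+1}$, so $\Psi(r_n)R^3\le C\alpha_{i+1}$. In both cases the cost tends to $0$. \qed

\section{The case without the Laplace-Beltrami operator}\label{s:nu0}

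Theorems~\ref{t:dep}--\ref{t:E} include the case $\nu=0$. Thus $\partial_nu$, $\nabla_\Gamma v$ and $\xi_\Gamma$ belong to $L^2(\Sigma)$, and the boundary inclusion holds pointwise, with no comparison between the graphs. We add two consequences.

\begin{teor}[Convergence as $\nu\searrow0$ and integrability of $\xi$]
Let $(u,v,\xi,\xi_\Gamma)$ be the solution for $\nu=0$, with data of size $\cD$.
\begin{itemize}
\item[\rm(i)] Let $(u^\nu,v^\nu)$ correspond to $\nu\in(0,1]$, the same sources, and an initial datum $u_{0\nu}$ with trace $v_{0\nu}$. Then, for arbitrary graphs,
\begin{multline*}
\norm{u^\nu-u}_{C^0([0,T];H)\cap L^2(0,T;V)}+\norm{v^\nu-v}_{C^0([0,T];H_\Gamma)}\\
\le C\big((\nu\cD)^{1/2}+\norm{u_{0\nu}-u_0}_H+\norm{v_{0\nu}-v_0}_{H_\Gamma}\big).
\end{multline*}
\item[\rm(ii)] If $|\bo|^2\le C\Psi$ on $\R$, then $\norm\xi_{L^2(Q)}^2\le C\cD$.
\end{itemize}
\end{teor}

\begin{proof}
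(i) We use \eqref{diff} with $\nu_1=\nu$ and $\nu_2=0$, together with
\[
\nu\int_\Gamma\nabla_\Gamma v^\nu\cdot\nabla_\Gamma(v^\nu-v)\ge-\frac\nu4\norm{\nabla_\Gamma v}_{H_\Gamma}^2 .
\]
Since $\norm{\nabla_\Gamma v}_{L^2(\Sigma)}^2\le C\cD$ by Theorem~\ref{t:ex}, Gronwall's lemma gives the claim.

(ii) We test $-\Delta u+\xi=\tilde f$ by $z=\beta_\eps(T_m(u))$. This yields
\[
\int_Qz^2\le\int_Q\tilde fz+\int_\Sigma|\partial_nu|\,|\bo(v)| ,
\]
and the last integral is at most $C\cD$ by Theorem~\ref{t:ex}. Letting $m\to\infty$ and $\eps\searrow0$, we bound $\bo(u)$ in $L^2(Q)$. As in Step~1 of Lemma~\ref{l:1d}, almost everywhere $\xi$ equals either $\bo(u)$ or $\tilde f$.
\end{proof}

Under \eqref{dom}, both \eqref{E} and the hypothesis of (ii) hold. By the uniqueness result \cite[Theorem~5.1]{CC}, our solution is then the one of \cite[Theorem~5.3]{CC}. That solution therefore satisfies $\xi_\Gamma\in L^2(\Sigma)$ and $\xi_\Gamma\in\beta_\Gamma(v)$ almost everywhere. We do not know the exact condition on the graphs for $\xi\in L^2(Q)$ when $\nu=0$.

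\begin{thebibliography}{99}
\bibitem{AC} S.\,M. Allen, J.\,W. Cahn, A microscopic theory for antiphase boundary motion and its application to antiphase domain coarsening, \emph{Acta Metall.} {\bf27} (1979), 1085--1095.
\bibitem{AIMT} F. Andreu, N. Igbida, J.\,M. Maz\'on, J. Toledo, Obstacle problems for degenerate elliptic equations with nonhomogeneous nonlinear boundary conditions, \emph{Math. Models Methods Appl. Sci.} {\bf18} (2008), 1869--1893.
\bibitem{BMR} J. Bastero, M. Milman, F.\,J. Ruiz Blasco, A note on $L(\infty,q)$ spaces and Sobolev embeddings, \emph{Indiana Univ. Math. J.} {\bf52} (2003), 1215--1230.
\bibitem{Br} H. Brezis, \emph{Op\'erateurs maximaux monotones et semi-groupes de contractions dans les espaces de Hilbert}, North-Holland, Amsterdam, 1973.
\bibitem{CC} L. Calatroni, P. Colli, Global solution to the Allen-Cahn equation with singular potentials and dynamic boundary conditions, \emph{Nonlinear Anal.} {\bf79} (2013), 12--27; arXiv:1206.6738.
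\bibitem{CF15} P. Colli, T. Fukao, Equation and dynamic boundary condition of Cahn-Hilliard type with singular potentials, \emph{Nonlinear Anal.} {\bf127} (2015), 413--433.
\bibitem{CF20} P. Colli, T. Fukao, Vanishing diffusion in a dynamic boundary condition for the Cahn-Hilliard equation, arXiv:2004.06953.
\bibitem{CF25} P. Colli, T. Fukao, Asymptotic analysis of the Allen-Cahn equation with dynamic boundary conditions of Cahn-Hilliard type, arXiv:2508.02021.
\bibitem{CFS} P. Colli, T. Fukao, L. Scarpa, The Cahn-Hilliard equation with forward-backward dynamic boundary condition via vanishing viscosity, arXiv:2106.01010.
\bibitem{CGS} P. Colli, G. Gilardi, J. Sprekels, On the Cahn-Hilliard equation with dynamic boundary conditions and a dominating boundary potential, arXiv:1403.1663.
\bibitem{GMS} G. Gilardi, A. Miranville, G. Schimperna, On the Cahn-Hilliard equation with irregular potentials and dynamic boundary conditions, \emph{Commun. Pure Appl. Anal.} {\bf8} (2009), 881--912.
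\bibitem{MZ} A. Miranville, S. Zelik, The Cahn-Hilliard equation with singular potentials and dynamic boundary conditions, \emph{Discrete Contin. Dyn. Syst.} {\bf28} (2010), 275--310; arXiv:0904.4023.
\bibitem{Wu} H. Wu, A review on the Cahn-Hilliard equation: classical results and recent advances in dynamic boundary conditions, arXiv:2112.13812.
\end{thebibliography}

\end{document}
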